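\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\IR{\mathbb R}
\def\IN{\mathbb N}
\def\ZF{\mathbf{ZF}}
\def\ZFC{\mathbf{ZFC}}
\def\DC{\mathbf{DC}}
\def\CH{\mathbf{CH}}
\def\cc{\mathfrak c}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Support points in incomplete normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fonf proved, in answer to questions of Klee and of Borwein and Tingley, that every separable incomplete normed space contains a non-empty closed bounded convex set without support points. We show that this fails without separability: in some dense hyperplane of $\ell^\infty(\IN)$, the support points of every closed convex set are dense in its boundary. More precisely, \emph{a Banach space of density at most continuum is weakly compactly generated if and only if each of its dense hyperplanes contains a non-empty closed bounded convex set without support points}. The main tool is a criterion of weak compactness in terms of support points.
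\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Introduction}
All vector spaces are real, and $X'$ denotes the continuous dual of a normed space $X$. A point $x$ of a convex set $C\subseteq X$ is a \emph{support point} of $C$ if $f(x)=\sup_C f$ for some non-zero $f\in X'$. A \emph{supportless set} of $X$ is a non-empty closed bounded convex subset of $X$ which has no support point. A \emph{hyperplane} is a vector subspace of codimension one, closed or not. A Banach space is \emph{weakly compactly generated} (WCG) if it is the closed span of a weakly compact set.

By the theorem of Bishop and Phelps \cite{BP}, the support points of a closed convex subset of a Banach space are dense in its boundary. On the other hand, Klee \cite{Kl} had found a supportless set in an incomplete space. Borwein and Tingley \cite{BT} gave general constructions of such sets, and their work raised the question of a converse to the Bishop--Phelps theorem:
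\begin{center}
\emph{Does every incomplete normed space contain a supportless set?}
\end{center}
Fonf \cite{Fo} proved that the answer is positive for \emph{separable} spaces. The general case does not reduce to this one, because a supportless set has dense span, and to our knowledge it has remained open. In this paper we show that the answer is negative.

\subsection{Presentation of the results}
We work in $\ZFC$, and we indicate the one statement which uses the Continuum Hypothesis ($\CH$). We write $\cc=2^{\aleph_0}$. A \emph{free Cantor set} of a Banach space is a linearly independent subset which is homeomorphic, for the norm topology, to $\{0,1\}^{\IN}$.

James' theorem \cite{Ja} states that a closed bounded convex subset of a Banach space is weakly compact if every functional attains its upper bound on it. We first prove (Section~\ref{sec:support}) that it is also weakly compact if it has few support points.

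\begin{theorem}\label{th:cantor}
Let $C$ be a closed bounded convex subset of a Banach space. If $C$ is not weakly compact, then every open set meeting the boundary of $C$ contains a free Cantor set of support points of $C$.
\end{theorem}

\noindent In particular, if the support points of $C$ span a space of countable dimension, then $C$ is weakly compact. Linear independence is the essential part of the conclusion. Indeed, in dimension at least two, the set of support points of a closed bounded convex set is always pathwise connected (De Bernardi and Vesel\'y \cite{DV}). However, the unit ball of $\ell^1(\IN)$, viewed in $\ell^2(\IN)$, has only finitely supported sequences as support points.

In Section~\ref{sec:hyperplane} we deduce:

\begin{theorem}\label{th:hyperplane}
Let $E$ be a Banach space of density at most $\cc$ which is not WCG. Then $E$ has a dense hyperplane $X$ such that, for every closed convex subset $C$ of $X$, the support points of $C$ are dense in the boundary of $C$ in $X$.
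\end{theorem}

A family $(y_i)_{i\in I}$ of a normed space $X$ is \emph{weakly null} if $(f(y_i))_{i\in I}\in c_0(I)$ for every $f\in X'$, and \emph{total} if its span is dense in $X$. In the opposite direction we prove (Section~\ref{sec:wcg}):

\begin{theorem}\label{th:wcg}
Every incomplete normed space with a total weakly null family contains a supportless set. Every dense hyperplane of a WCG Banach space has such a family.
\end{theorem}

\noindent A separable normed space has a total sequence converging to $0$, so the first assertion includes the separable case. Together, these results give:

\begin{corollary}\label{cor:char}
A Banach space of density at most $\cc$ is WCG if and only if each of its dense hyperplanes contains a supportless set. In particular, $\ell^\infty(\IN)$ and $\ell^1(\omega_1)$ have dense, hence incomplete, hyperplanes without supportless sets.
\end{corollary}

\begin{proof}
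A non-empty bounded subset of a non-zero normed space has a non-empty boundary, so the equivalence follows from Theorems~\ref{th:hyperplane} and~\ref{th:wcg}. The spaces $\ell^\infty(\IN)$ and $\ell^1(\omega_1)$ have densities $\cc$ and $\aleph_1$. Their weakly compact subsets are separable, so they are not WCG.
\end{proof}

Finally (Section~\ref{sec:ch}), under $\CH$ the hyperplanes of Corollary~\ref{cor:char} cannot be replaced by arbitrary proper dense subspaces:

\begin{theorem}[$\CH$]\label{th:ch}
There is an incomplete inner product space without supportless sets.
\end{theorem}

\subsection{Questions}
The bound on the density is used only to enumerate the free Cantor sets.

\begin{question}
Does Corollary~\ref{cor:char} hold for Banach spaces of arbitrary density?
\end{question}

\begin{question}
Is Theorem~\ref{th:ch} provable in $\ZFC$?
\end{question}

Both of our counterexamples are built by transfinite recursion.

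\begin{question}
Does $\ZF$ with the axiom of Dependent Choices prove the existence of an incomplete normed space without supportless sets?
\end{question}

\section{Support points of sets which are not weakly compact}\label{sec:support}

In this section, $C$ is a non-empty closed bounded convex subset of a Banach space $E$. A \emph{support pair} is a pair $(x,f)\in C\times E'$ such that $f(x)=\sup_C f$; here $f=0$ is allowed. Support pairs form a norm-closed subset of $E\times E'$. We use the following form of the Bishop--Phelps principle, which is the lemma of \cite{BR} applied to the indicator function of $C$.

\begin{theorem*}[{\bf Br\o ndsted--Rockafellar} \cite{BR}]
Let $y\in C$, $h\in E'$ and $a,b>0$ satisfy $\sup_C h\le h(y)+ab$. Then there is a support pair $(x',f')$ with $\|x'-y\|\le a$ and $\|f'-h\|\le b$.
\end{theorem*}

\subsection{Leaving a subspace}
The next lemma is an analogue of a pivot step in linear programming. We tilt a supporting hyperplane as far as possible, and then find a new support point close to the old one.

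\begin{lemma}\label{lem:pivot}
Let $(x,f)$ be a support pair, and let $g\in E'$ satisfy $\|g\|\le1$, $g(x)=0$ and $\sup_C g>0$. Then there is a largest $\tau\ge0$ such that $(x,f+\tau g)$ is a support pair. Moreover, for every $\varepsilon>0$ there is a support pair $(x',f')$ such that
$$g(x')>0,\qquad \|x'-x\|<\varepsilon,\qquad \|f'-(f+\tau g)\|<\varepsilon.$$
\end{lemma}

\begin{proof}
The set of $t\ge0$ satisfying $f(c)+tg(c)\le f(x)$ for all $c\in C$ is closed and contains $0$. It is bounded because $g(c)>0$ for some $c\in C$. Let $\tau$ be its maximum, and put $h:=f+\tau g$ and $\eta:=\varepsilon/4$.

By maximality, some $w\in C$ satisfies $h(w)+\eta g(w)>h(x)$. Since $h(w)\le h(x)$, we have $g(w)>0$. Let $y:=x+s(w-x)$, where $s\in(0,1]$ is so small that $\|y-x\|<\varepsilon/2$. Then $y\in C$, $0<g(y)\le\|y-x\|$, and
$$\sup_C h-h(y)=s\big(h(x)-h(w)\big)<s\eta g(w)=\eta g(y).$$
Apply the Br\o ndsted--Rockafellar theorem with $a:=g(y)/2$ and $b:=2\eta$. The resulting support pair satisfies $g(x')\ge g(y)/2>0$, $\|x'-x\|\le\frac32\|y-x\|<\varepsilon$ and $\|f'-h\|\le\varepsilon/2$.
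\end{proof}

We shall repeat this step infinitely often, so we need the successive tilts $\tau$ to be summable. The failure of weak compactness provides directions $g$ for which they are.

\begin{notation}
For the rest of this section, assume that $C$ is not weakly compact. Since $C$ is bounded and weakly closed, its weak* closure in $E''$ contains some $\Phi\notin E$. Let $\theta:=\frac12\dist(\Phi,E)>0$, and for $(x,f)\in E\times E'$ let
$$\delta(x,f):=f(x)-\Phi(f).$$
The function $\delta$ is norm-continuous. It is non-negative on support pairs, because $\Phi(f)\le\sup_C f$ for every $f\in E'$.
\end{notation}

\begin{lemma}\label{lem:step}
Let $(x,f)$ be a support pair, $F$ a finite dimensional subspace of $E$, $e\in E$ and $\varepsilon>0$. There is a support pair $(x',f')$ with $x'\notin F$ such that
\begin{equation}\label{eq:step}
\begin{gathered}
\|x'-x\|<\varepsilon,\qquad |f'(e)-f(e)|<\varepsilon,\\
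\theta\|f'-f\|<\delta(x,f)-\delta(x',f')+\varepsilon.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Enlarging $F$, we may assume that $x,e\in F$. We choose $g$ as in the construction of James' sequences \cite{Ja}. The restriction of $\Phi$ to $F^\perp\subseteq E'$ has norm
$$\dist(\Phi,F^{\perp\perp})=\dist(\Phi,F)\ge2\theta,$$
so some $g\in F^\perp$ satisfies $\|g\|\le1$ and $\Phi(g)\ge\theta$. In particular, $\sup_C g>0$.

Let $\tau$ be given by Lemma~\ref{lem:pivot}, and let $h:=f+\tau g$. Then $h(e)=f(e)$ and
$$\theta\|h-f\|\le\theta\tau\le\tau\Phi(g)=\delta(x,f)-\delta(x,h).$$
Thus the strict inequalities \eqref{eq:step} hold when $(x',f')=(x,h)$, and therefore on a neighbourhood of $(x,h)$. By Lemma~\ref{lem:pivot}, this neighbourhood contains a support pair $(x',f')$ with $g(x')>0$. Since $g\in F^\perp$, we have $x'\notin F$.
\end{proof}

\subsection{A tree of support pairs}
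We obtain linear independence by the usual Cantor scheme (compare Mycielski \cite{My}).

\begin{proof}[Proof of Theorem~\ref{th:cantor}]
Let $U$ be an open set meeting the boundary of $C$. By the Bishop--Phelps theorem, there is a support pair $(x_\varnothing,f_\varnothing)$ with $x_\varnothing\in U$ and $f_\varnothing\ne0$. Fix $e\in E$ with $f_\varnothing(e)=2$, and a closed ball $B_\varnothing\subseteq U$ of positive radius centred at $x_\varnothing$.

For $n\ge1$ and $\sigma\in\{0,1\}^n$, denote by $\sigma^-$ the sequence obtained by deleting the last term of $\sigma$. We build support pairs $(x_\sigma,f_\sigma)$ and closed balls $B_\sigma$, centred at $x_\sigma$ and with radius in $(0,2^{-n}]$, such that:
\begin{enumerate}
\item[(a)] $B_\sigma\subseteq B_{\sigma^-}$;
\item[(b)] $|f_\sigma(e)-f_{\sigma^-}(e)|<2^{-n}$;
\item[(c)] $\theta\|f_\sigma-f_{\sigma^-}\|<\delta(x_{\sigma^-},f_{\sigma^-})-\delta(x_\sigma,f_\sigma)+2^{-n}$;
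\item[(d)] every family $(y_\sigma)_{\sigma\in\{0,1\}^n}$ with $y_\sigma\in B_\sigma$ is linearly independent.
\end{enumerate}

Suppose that level $n-1$ is built, and treat the elements $\sigma$ of $\{0,1\}^n$ one after another. Apply Lemma~\ref{lem:step} to $(x_{\sigma^-},f_{\sigma^-})$, with $F$ the span of the points already chosen at level $n$, and with $\varepsilon$ smaller than both $2^{-n}$ and the radius of $B_{\sigma^-}$. This gives pairs satisfying (b) and (c). The $2^n$ points $x_\sigma$ are linearly independent, and each $x_\sigma$ is interior to $B_{\sigma^-}$. Linear independence of a finite family is an open condition, so (a) and (d) hold if the new radii are small enough.

Let $\alpha\in\{0,1\}^{\IN}$, and write $\alpha|n$ for its first $n$ terms. By (a), the sequence $(x_{\alpha|n})_n$ converges to a point $x_\alpha\in\bigcap_nB_{\alpha|n}\subseteq U$. Summing (c), and using that $\delta\ge0$ on support pairs, we get
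$$\theta\sum_{n\ge1}\|f_{\alpha|n}-f_{\alpha|(n-1)}\|\le\delta(x_\varnothing,f_\varnothing)+1.$$
So $(f_{\alpha|n})_n$ converges in norm to some $f_\alpha$, and $(x_\alpha,f_\alpha)$ is a support pair. By (b), $f_\alpha(e)\ge1$. Hence $f_\alpha\ne0$, and $x_\alpha$ is a support point of $C$.

Finitely many distinct elements of $\{0,1\}^{\IN}$ have distinct restrictions at some level, so by (d) the family $(x_\alpha)_\alpha$ is linearly independent. In particular, the mapping $\alpha\mapsto x_\alpha$ is one-to-one. It is continuous because the radii at level $n$ are at most $2^{-n}$. Its range is the required free Cantor set.
\end{proof}

\section{Hyperplanes without supportless sets}\label{sec:hyperplane}

We need a linear version of Bernstein's classical construction.

\begin{lemma}\label{lem:bernstein}
Every non-reflexive Banach space $E$ of density at most $\cc$ has a dense hyperplane which meets every free Cantor set of $E$.
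\end{lemma}

\begin{proof}
Closed balls of positive radius are not weakly compact, so by Theorem~\ref{th:cantor} each of them contains a free Cantor set. A subset of $E$ meeting all free Cantor sets is therefore dense.

The space $E$ has cardinality $\cc$, and each compact subset of $E$ is the closure of a countable set. So the free Cantor sets can be listed as $(P_\xi)_{\xi<\cc}$. Fix $e\in E\setminus\{0\}$, and choose recursively
$$x_\xi\in P_\xi\setminus\spn\big(\{e\}\cup\{x_\zeta:\zeta<\xi\}\big).$$
This is possible because the span has dimension less than $\cc$, whereas $P_\xi$ consists of $\cc$ linearly independent vectors. The vector $e$ and the vectors $x_\xi$ form a linearly independent family. Hence some linear form $\varphi$ on $E$ satisfies $\varphi(e)=1$ and $\varphi(x_\xi)=0$ for all $\xi$. Its kernel has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hyperplane}]
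Since $E$ is not WCG, it is not reflexive. Let $X$ be given by Lemma~\ref{lem:bernstein}. Let $C$ be a closed convex subset of $X$, let $a$ be a boundary point of $C$ in $X$, and let $r>0$. We look for a support point $x$ of $C$ with $\|x-a\|<r$.

If the span of $C-a$ is not dense in $X$, then some non-zero $f\in X'$ is constant on $C$, and we take $x=a$. Assume now that this span is dense in $X$, hence in $E$. Denote by $\overline C$ the closure of $C$ in $E$, so that $\overline C\cap X=C$, and let
$$D:=\{x\in\overline C:\|x-a\|\le r\}.$$
By convexity, the span of $D-a$ contains $C-a$, so it is dense in $E$. Since $E$ is not WCG, $D$ is not weakly compact. Moreover, $a$ is a boundary point of $D$ in $E$, since otherwise it would be interior to $\overline C\cap X=C$ in $X$.

By Theorem~\ref{th:cantor}, the open ball of centre $a$ and radius $r$ contains a free Cantor set of support points of $D$. This set has a point $x$ in $X$, and then $x\in C$. Let $f\in E'\setminus\{0\}$ satisfy $f(x)=\sup_D f$. Given $c\in C$, the point $x+s(c-x)$ belongs to $D$ for small $s>0$, so $f(c)\le f(x)$. As $X$ is dense, the restriction of $f$ to $X$ is non-zero. Thus $x$ is a support point of $C$.
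\end{proof}

\begin{remark}
As in the Bishop--Phelps theorem, a supporting functional is allowed to be constant on $C$. This matters only when the affine span of $C$ is not dense. If one forbids it, the question of the Introduction reduces at once to Fonf's theorem, since every incomplete normed space has a closed separable incomplete subspace.
\end{remark}

\section{Supportless sets in spaces with a total weakly null family}\label{sec:wcg}

We cut a weakly compact convex set of the completion by a dense subspace which misses all its support points. For earlier constructions of supportless sets in dense subspaces, see \cite{Kl}, \cite{BT} and \cite{Fo}.

\begin{lemma}\label{lem:polytope}
An incomplete normed space $X$ with a total weakly null family contains a supportless set.
\end{lemma}

\begin{proof}
Let $E$ be the completion of $X$, and let $z\in E\setminus X$. Put $z_0:=0$, and for $n\ge1$ choose $z_n\in X$ with $\|z-z_n\|\le4^{-n}$. The vectors $u_n:=2^n(z_n-z_{n-1})$ belong to $X$ and converge to $0$. Adding them to the given family, we get a total weakly null family $(y_i)_{i\in I}$ of $X$ which contains every $u_n$. It is bounded, by the uniform boundedness principle.

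Define $T:\ell^1(I)\to E$ by $T\lambda:=\sum_i\lambda_iy_i$, and let $K$ be the image under $T$ of the closed unit ball. Since the family is weakly null, $T$ is weak*-to-weak continuous. So $K$ is convex and weakly compact.

\emph{Every support point of $K$ belongs to $X$.} Let $f\in E'\setminus\{0\}$. Then $m:=\sup_Kf=\sup_i|f(y_i)|$ is positive because the family is total, and $J:=\{i:|f(y_i)|=m\}$ is finite because it is weakly null. If $\|\lambda\|_1\le1$ and $f(T\lambda)=m$, then $\lambda$ vanishes outside $J$, so $T\lambda\in X$.

\emph{The set $C:=(K-z)\cap X$ is dense in $K-z$.} For every $p\in\IN$,
$$z-z_p=\sum_{n>p}2^{-n}u_n\in2^{-p}K.$$
Let $k=T\lambda$, where $\lambda$ is finitely supported and $\|\lambda\|_1<1$. Such points lie in $X$ and are dense in $K$. For large $p$ we have $k+z-z_p\in K$, that is, $k-z_p\in C$. Moreover, $k-z_p\to k-z$.

The set $C$ is thus non-empty, convex, bounded and closed in $X$. If $x$ were a support point of $C$, then by density $x+z$ would be a support point of $K$. This would give $x+z\in X$, contradicting $z\notin X$.
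\end{proof}

For the second assertion of Theorem~\ref{th:wcg}, we use the following result.

\begin{theorem*}[{\bf Amir--Lindenstrauss} \cite{AL}]
If $E$ is a WCG Banach space, there are a set $\Gamma$ and a one-to-one, weak*-to-weak continuous linear operator from $E'$ into $c_0(\Gamma)$.
\end{theorem*}

\noindent The coordinates of this operator are weak* continuous, so they are given by vectors $e_\gamma\in E$. The family $(e_\gamma)_{\gamma\in\Gamma}$ is weakly null, and it is total because the operator is one-to-one.

\begin{proof}[Proof of Theorem~\ref{th:wcg}]
The first assertion is Lemma~\ref{lem:polytope}. Let $X=\ker\varphi$ be a dense hyperplane of a WCG space $E$. Take $(e_\gamma)_{\gamma\in\Gamma}$ as above, and write $a_\gamma:=\varphi(e_\gamma)$. Let $\Gamma_0:=\{\gamma:a_\gamma=0\}$. For $n\ge1$, let $\Gamma_n$ be the set of $\gamma$ for which $n$ is the least positive integer with $|a_\gamma|\ge1/n$.

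Split each infinite $\Gamma_n$, $n\ge1$, into countably infinite \emph{blocks}. The union $R$ of the finite sets $\Gamma_n$, $n\ge1$, is countable. Consider the family of elements of $X$ consisting of:
\begin{enumerate}
\item the vectors $e_\gamma$, for $\gamma\in\Gamma_0$;
\item a sequence of $X$ converging to $0$ whose closed span in $E$ contains every $e_\gamma$, $\gamma\in R$ (it exists since $X$ is dense);
\item for each block $B=\{\gamma_0,\gamma_1,\dots\}$, the vectors
$$y_{B,k}:=2^{-k}\,\frac{a_{\gamma_k}e_{\gamma_0}-a_{\gamma_0}e_{\gamma_k}}{|a_{\gamma_0}|+|a_{\gamma_k}|}\qquad(k\ge1).$$
\end{enumerate}
For $f\in E'$ we have $|f(y_{B,k})|\le2^{-k}\sup_{\gamma\in B}|f(e_\gamma)|$. Since the blocks are pairwise disjoint, the whole family is weakly null.

Suppose that $f\in E'$ vanishes on this family. Then $f(e_\gamma)=0$ for $\gamma\in\Gamma_0\cup R$. For each block $B$, there is by (3) a constant $t$ such that $f(e_\gamma)=ta_\gamma$ for all $\gamma\in B$. Now $(f(e_\gamma))_{\gamma\in B}\in c_0(B)$, whereas $|a_\gamma|$ is bounded away from $0$ on the infinite set $B$. So $t=0$. Thus $f$ vanishes on every $e_\gamma$, whence $f=0$ and the family is total.
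\end{proof}

\section{An inner product space under the Continuum Hypothesis}\label{sec:ch}

The construction below follows the pattern of Luzin's set. For a related use of $\CH$ in building dense subspaces, see H\'ajek and Russo \cite{HR}.

\begin{notation}
Let $H:=\ell^2(\omega_1)$. For an infinite countable ordinal $\xi$, let $P_\xi$ be the orthogonal projection of $H$ onto $H_\xi:=\ell^2(\xi)$. A pair $(\xi,K)$ is \emph{thin} if $K$ is a closed bounded convex subset of $H_\xi$ which contains $0$, has dense span in $H_\xi$, and has empty interior in $H_\xi$. The Hilbert cube gives an example. We write $\IR K:=\{tk:t\in\IR,\ k\in K\}$.
\end{notation}

\begin{lemma}\label{lem:meagre}
If $(\xi,K)$ is thin and $F$ is a subspace of $H_\xi$ of at most countable dimension, then $\IR K+F$ is meagre in $H_\xi$.
\end{lemma}

\begin{proof}
We may assume that $F$ is finite dimensional; let $B_F$ be its closed unit ball. The set $\IR K+F$ is the union of the closed sets $\pm n(K+B_F)$, $n\in\IN$. So it suffices to show that $K+B_F$ has empty interior.

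Suppose not. Then $\spn K$ has finite codimension in $H_\xi$. It is the range of the bounded operator $\lambda\mapsto\sum_{k\in K}\lambda_kk$ on $\ell^1(K)$, and an operator range of finite codimension is closed. Hence $\spn K=H_\xi$, and $F$ lies in the span of finitely many points of $K$. The convex hull of these points and $0$ contains $c+\varepsilon B_F$ for some point $c$ and some $\varepsilon\in(0,1]$. Since also $\varepsilon K\subseteq K$, the set $K$ contains $\frac12c+\frac\varepsilon2(K+B_F)$. This contradicts the assumption that $K$ has empty interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ch}]
Using $\CH$, list the thin pairs as $(\xi_\alpha,K_\alpha)_{\alpha<\omega_1}$, and the non-empty open balls of $H$ as $(U_\alpha)_{\alpha<\omega_1}$. Choose recursively $x_\alpha\in U_\alpha$ such that, with $X_\alpha:=\spn\{x_\gamma:\gamma<\alpha\}$,
$$P_{\xi_\beta}x_\alpha\notin\IR K_\beta+P_{\xi_\beta}(X_\alpha)\qquad\text{for every }\beta\le\alpha.$$
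By Lemma~\ref{lem:meagre}, these countably many conditions exclude only a meagre subset of $H$, so the choice is possible. Let $X:=\spn\{x_\alpha:\alpha<\omega_1\}$, which is dense in $H$.

Every $x\in X\setminus X_\beta$ can be written $tx_\alpha+y$ with $\alpha\ge\beta$, $t\ne0$ and $y\in X_\alpha$, so $P_{\xi_\beta}x\notin K_\beta$. Consequently,
\begin{equation}\label{eq:luzin}
\{x\in X:P_\xi x\in K\}\ \text{ is separable for every thin pair }(\xi,K).
\end{equation}
Since the kernels of the projections $P_\xi$ are not separable, $X\ne H$. Thus $X$ is incomplete.

Suppose that $C$ is a supportless set of $X$. After a translation, $0\in C$. The span of $C$ is dense in $H$, so $C$ is not separable. Choose infinite countable ordinals $\zeta_0<\zeta_1<\cdots$ and countable sets $D_n\subseteq C\cap H_{\zeta_{n+1}}$ such that $P_{\zeta_n}(D_n)$ is dense in $P_{\zeta_n}(C)$. Let $\xi:=\sup_n\zeta_n$, and let $K$ be the closure of $C\cap H_\xi$ in $H$.

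Given $c\in C$, choose $d_n\in D_n$ with $\|P_{\zeta_n}(d_n-c)\|<2^{-n}$. The sequence $(d_n)_n$ is bounded, lies in $K$, and converges coordinatewise, hence weakly, to $P_\xi c$. As $K$ is closed and convex, $P_\xi c\in K$. Thus $P_\xi(C)\subseteq K$, and in particular $K$ has dense span in $H_\xi$. Since $C$ is not separable, \eqref{eq:luzin} shows that $(\xi,K)$ is not thin. So $K$ has non-empty interior in $H_\xi$.

Take a non-zero $c\in C\cap H_\xi$, and let $t$ be the largest real number with $tc\in K$. Then $tc\in X\cap\overline C=C$, and $tc$ is a boundary point of $K$ in $H_\xi$. By the Hahn--Banach theorem, some non-zero $f\in H_\xi'$ attains its upper bound on $K$ at $tc$. Since $P_\xi(C)\subseteq K$, the functional $f\circ P_\xi$ attains its upper bound on $C$ at $tc$, and it is non-zero on the dense subspace $X$. So $tc$ is a support point of $C$, a contradiction.
\end{proof}

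\end{document}
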